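\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Unbinding of self-avoiding polymers from the edge of a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal polymer unbinds from the attractive edge of a repulsive wedge with an exponent that depends on the opening angle $2\theta_0$. We prove that this remains true for self-avoiding polymers whose motion along the edge is of mean-field type. These include weakly self-avoiding chains and spread-out strictly self-avoiding chains in $d\ge7$, and strictly self-avoiding chains in $d=3$ with broadly distributed bond lengths along the edge. The quantum analogy is replaced by a lace expansion that needs no translation invariance across the wedge. The localization length diverges with exponent $\max(1/2,\theta_0/\pi)$, with a logarithmic correction at a flat wall. At the transition, the configuration exponent conjectured for ideal chains, $\gamma=1+\pi/4\theta_0$, is established for reflex wedges. The conjecture is shown to fail for convex wedges.
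\end{abstract}
\maketitle

\section{Introduction}

A long polymer near a weakly attractive object has to choose between contact energy and conformational entropy. At low temperature it stays within a {\em localization length} $\xi$ of the object. This length diverges as the adsorption temperature $T_a$ is approached. If the object has no length scale of its own, the divergence can depend on its shape.

Halifa Levi, Kantor and Kardar~\cite{HKK} found such a dependence for an {\em ideal} polymer at the attractive edge of a repulsive wedge of opening $2\theta_0$. By solving the equivalent quantum problem they obtained $\xi\sim(T_a-T)^{-\theta_0/\pi}$ for reflex wedges and the exponent $1/2$ for convex ones, and they checked this numerically on a lattice. They also proposed values for the exponent $\gamma$ of the partition function at $T_a$. Attractive walls were added in Ref.~\cite{HKK2}. Since the excursions of an ideal chain are independent, its unbinding can also be treated by renewal theory~\cite{Fisher,Giacomin} and limit theorems for walks in cones~\cite{DW}.

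Neither method applies to a {\em self-avoiding} polymer, for which Ref.~\cite{HKK} anticipated, but did not derive, an angle-dependent unbinding exponent. It is known that such a polymer has an adsorption transition at a plane~\cite{HTW}, and that a wedge does not change its connective constant~\cite{HW}. The exponents of {\em repulsive} wedges have been studied by field theory, enumeration and conformal invariance~\cite{Cardy,GT,DS}. In high dimensions, free space is understood through the lace expansion~\cite{BS,HS,Slade}, also for long-range bonds~\cite{HHS}, and through a recent alternative method~\cite{DCP,DMPS}. The latter gives two-point bounds in a repulsive half-space for weak self-avoidance~\cite{DCP}. We know of no derivation of an unbinding exponent for an interacting chain at an edge.

Here we give a rigorous one, for every opening angle. There are two difficulties. An adsorbed chain is effectively $(d-2)$-dimensional, so that bounds from free space do not control it. Moreover, self-avoidance generates a nonlocal effective potential of indefinite sign near the walls and the edge, and a continuously varying exponent could be shifted by such a potential. We show that the potential is irrelevant. Our hypothesis excludes short-range chains in $d=3$, and that case remains open.

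Section~\ref{sec:model} defines the model and states the hypothesis. In Sec.~\ref{sec:lace} the interacting problem is reduced to a linear one in the cross section, whose potential is estimated in Sec.~\ref{sec:walls}. The zero-energy state of this problem is found in Sec.~\ref{sec:zero}. The free energy and the localization length follow in Sec.~\ref{sec:critical}, and the exponent $\gamma$ in Sec.~\ref{sec:gamma}.

\section{Self-avoiding chain in a wedge}\label{sec:model}

A site is written $X=(x,s)$. The transverse position $x\in\mathbb Z^2$ has polar coordinates $(r,\phi)$, and $s\in\mathbb Z^D$, with $D=d-2$, runs along the edge. The allowed cross section is
\[
W=\{x\ne0:\ |\phi|<\theta_0\},\qquad 0<\theta_0\le\pi,\qquad m\equiv\pi/2\theta_0 .
\]
Both $W$ and its complement are connected, and no nearest-neighbor bond of $W$ crosses a wall. The edge consists of the sites with $x=o\equiv(1,0)$, and the chain is anchored at $O=(o,0)$.

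A bond has weight $P(X,X')=Q(x,x')\,p(s'-s)$. Here $Q=1/4$ for nearest neighbors and $Q=0$ otherwise, and $p$ is an even probability distribution. A chain $\omega=(\omega_0,\dots,\omega_N)$ has weight
\begin{equation}\label{eq:weight}
\prod_{i=0}^Nw(\omega_i)\prod_{i=1}^NP(\omega_{i-1},\omega_i)\prod_{i<j}(1-g\,\delta_{\omega_i,\omega_j}),\qquad 0\le g\le1 .
\end{equation}
In free space $w=z$, the fugacity. In the wedge $w=zv$ on the edge, $w=z$ elsewhere in $W$, and $w=0$ outside. The case $g=1$ is strict self-avoidance. For $g=0$ the transverse motion is the lattice model of Ref.~\cite{HKK}.

Let $\hat p(k)$ be the Fourier transform of $p$, put $\epsilon_k=1-\hat p(k)$, and let $\int_k$ be the average over $[-\pi,\pi]^D$. Our hypothesis is that $\hat p\ge-1/2$ and that, for some $0<\eta\le1/4$,
\begin{equation}\label{eq:hyp}
I\equiv\int_k\frac{|\hat p(k)|}{\epsilon_k^{2+\eta}}<\infty,\qquad \lambda\equiv gI\le\lambda_0 ,
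\end{equation}
where $\lambda_0>0$ is a small constant depending only on $\theta_0$ and $\eta$. There are two main examples.

(a) Let $d\ge7$, and let $p$ be uniform on $\{-\ell,\dots,\ell\}^D$. Then $\hat p\ge-1/3$, $\epsilon_k\ge c_D\min(1,\ell^2k^2)$ and $\int_k|\hat p|\le(2\ell+1)^{-D/2}$. Thus $I=O(\ell^{-D/2})$ for $\eta=1/4$.

(b) Let $d=3$ and $\hat p=\exp[-\ell(1-\cos k)^{\alpha/2}]$ with $0<\alpha<1/2$. This is a lattice L\'evy distribution. Choosing $\alpha(2+\eta)<1$ gives $I=O(\ell^{-1/\alpha})$.

In both examples Eq.~\eqref{eq:hyp} holds for $g=1$ if $\ell$ is large, and for any $\ell\ge1$ if $g$ is small. The ordinary hypercubic lattice is treated at the end of Sec.~\ref{sec:gamma}.

Let $Z_N(v)$ be the total weight at $z=1$ of the $N$-bond chains in the wedge that start at $O$. Let $\mu(v)=\limsup Z_N^{1/N}$, and let $1/z_b$ be the same growth rate in free space. The adsorption free energy and the grand partition function are
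\[
F(v)=\ln[z_b\,\mu(v)],\qquad \chi(z,v)=\sum_Nz^{N+1}Z_N(v).
\]
We define the localization length through the exponential moments of the transverse distance $r_N$ of the free end:
\begin{equation}\label{eq:xidef}
1/\xi=\sup\big\{\kappa\ge0:\ \limsup\,[Z_N\langle{\rm e}^{\kappa r_N}\rangle]^{1/N}=\mu(v)\big\}.
\end{equation}
Thus $k_BT/\xi$ is the largest radial force that the adsorbed chain withstands. For an ideal chain, $\xi$ is comparable to the decay length of the bound state. Our results for these three quantities are Eqs.~\eqref{eq:F}, \eqref{eq:xi} and \eqref{eq:chi}.

Below, $c$ and $C$ are positive constants that depend only on $\theta_0$ and $\eta$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. For a kernel $A$, $\|A\|_\infty$ is its largest entry, $\|A\|_2$ the largest $\ell^2$ norm of a row, and $\|A\|_1$ the largest absolute row or column sum. The last of these bounds the operator norm $\|A\|$. For a function, $\|f\|$ is the $\ell^2$ norm.

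\section{Reduction to the cross section}\label{sec:lace}

Let $G(X,Y)$ be the sum of the weights \eqref{eq:weight} over all chains from $X$ to $Y$. Let $z_c(v)$ be the fugacity beyond which $\|G\|_1$ is infinite; in free space this is $z_b$. Ignoring contacts between two parts of a chain increases its weight. The usual submultiplicativity argument then shows that $\|G\|_1\to\infty$ as $z\uparrow z_c$, and that its series converges geometrically for $z<z_c$. Comparison of weights shows that $z_c(v)$ is continuous and nonincreasing. In this section and the next we treat both free space and the wedge, with $z<z_c$, $z\le2$ and $1\le v\le20$. In particular $w\le40$.

We use the lace expansion in the following form~\cite{BS,Slade}. If $\mathcal K[a,b]$ is the contact factor of the monomers $a,\dots,b$, then
\[
\mathcal K[0,N]=\mathcal K[1,N]+\sum_{j=1}^NJ[0,j]\,\mathcal K[j,N],
\]
where $J$, the sum over connected graphs, is invariant under reversal of the chain. This identity holds for each chain separately, so site weights do not affect it. Define $\Pi(X,Y)$ by summing, over chains from $X$ to $Y$, the product of $J$, the bond weights, and the weights $w$ of the {\em interior} monomers. Let $\bar\Pi[f]$ be the same sum with $J$ replaced by $|J|f(\omega)$. Whenever $\|\bar\Pi[1]\|_1<\infty$, the identity gives $(w^{-1}-P-\Pi)G=1$ on the allowed sites. After a Fourier transform in $s$ alone,
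\begin{equation}\label{eq:H}
\hat G(k)^{-1}=H(k)\equiv w^{-1}-\hat p(k)Q-\hat\Pi(k).
\end{equation}
This is a real symmetric operator in the cross section. It takes the place of the Schr\"odinger operator of the ideal chain.

Resummation over laces bounds $|J|$ by a sum over ways of cutting the chain into $2n-1$ pieces, or {\em lines}, which join $n$ contact points $X_1,\dots,X_n$. Each contact costs a factor $g$, and each line retains its internal self-avoidance~\cite{Slade}. A line with at least one bond is bounded by $\Gamma=P+PGP$. With $\Gamma^+=\Gamma+1$, $X_0=X_1$ and $X_{n+1}=X_n$, the $n$th term is at most
\begin{equation}\label{eq:ladder}
(Cg)^n\prod_{j=1}^{n-1}\Gamma(X_j,X_{j+1})\prod_{j=1}^n\Gamma^+(X_{j-1},X_{j+1}),
\end{equation}
summed over the contact points. The chain runs from $X_1$ to $X_n$. We call the lines in the first product {\em rungs} and the others {\em sides}. The first side has at least one bond, and so may be bounded by $\Gamma$.

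The standard estimates of this ladder use translation invariance, so we need a substitute. Replace $\Gamma$ by any symmetric kernel $A\ge0$ with $g\|A\|_2^2\le\varepsilon^2\le1$. Delete one line, fix either $X_1$ or one end of the deleted line, and sum the product of the remaining lines over the other points. The result $\Sigma$ satisfies
\begin{equation}\label{eq:delete}
g^{n-1}\Sigma\le\begin{cases}(2\varepsilon)^{n-1},&\text{if a side was deleted},\\ 4(2\varepsilon)^{n-2},&\text{if a rung was deleted}.\end{cases}
\end{equation}
To see this, write the right-hand part of the ladder, starting at rung $j$, as
\[
R_j(X,Y)=A(X,Y)\sum_ZA^+(X,Z)R_{j+1}(Y,Z),\qquad R_n=1 .
\]
The operator norm of $R_{j+1}$ controls the row sums, and the Cauchy--Schwarz inequality controls the column sums. Together they give $\|R_j\|_1\le\|A\|_2\|A^+\|_2\|R_{j+1}\|_1$. Left-hand parts obey the same bound by symmetry. They also obey it with $X_1$ fixed, as one sees by summing their points from right to left. Deleting a side leaves a left and a right part, joined at a point, with $n-1$ rungs in total. Deleting a rung leaves parts with $n-2$ rungs and two extra sides. Summing these sides against one of the parts costs $\|A^+\|_2^2$. Since $\sqrt g\,\|A^+\|_2\le2$, Eq.~\eqref{eq:delete} follows.

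Now put $\Gamma_a=(1+|x-x'|)^a\,\Gamma$ and $\tau_k=1-\cos k\cdot(s-s')$. We show that, for a suitable constant $C_0$,
\begin{equation}\label{eq:boot}
\|\Gamma_{2+\eta}\|_\infty\le C_0I,\qquad \|\Gamma_\eta\|_2^2\le C_0I,\qquad \|\tau_k\Gamma\|_\infty\le C_0(1+I)\epsilon_k .
\end{equation}
We use the usual continuity argument, with the trigonometric weight of Ref.~\cite{BCHSS}. The bounds hold as $z\to0$, where $\Gamma\to P$. Their left sides are continuous in $z$. For the third one this is true uniformly in $k$ after division by $\epsilon_k$, because
\begin{equation}\label{eq:cos}
1-\cos\sum_{i=1}^nt_i\le n\sum_{i=1}^n(1-\cos t_i).
\end{equation}
It therefore suffices to assume Eq.~\eqref{eq:boot} with $2C_0$ at all fugacities up to $z$, and to recover it with $C_0$.

Under this assumption Eq.~\eqref{eq:delete} applies with $\varepsilon=O(\sqrt\lambda)$, and
\begin{equation}\label{eq:Pi}
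\big\|\bar\Pi[(1+|x-x'|)^{2+\eta}]\big\|_1\le C\lambda,\qquad \big\|\bar\Pi[\tau_k]\big\|_1\le C\sqrt\lambda\,\epsilon_k ,
\end{equation}
where the inserted factors refer to the two ends of the chain. For the first bound, distribute the displacement over the rungs, bound the weighted rung by its largest entry, and delete it. The term $n=1$ is at most $Cg\|\Gamma\|_\infty$. For the second bound, distribute $\tau_k$ over the sides $X_0X_2,\,X_2X_4,\dots$ using Eq.~\eqref{eq:cos}. Only $n\ge2$ contributes, and $g(1+I)\le2$. Powers of $n$ and the factor $C^n$ are harmless for small $\lambda$. We take $\lambda$ so small that the coefficients in Eq.~\eqref{eq:Pi} are below a small absolute constant. The remaining constants of the argument are then independent of $C_0$.

The operator $\hat G(0)$ is positive for small $z$, is continuous in $z$, and has the bounded inverse $H(0)$. Its spectrum cannot cross zero, so $H(0)>0$. If $\hat p\ge0$, we write
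\[
H(k)=\hat p\,H(0)+\epsilon_k[w^{-1}-\hat\Pi(0)]+\hat\Pi(0)-\hat\Pi(k).
\]
If $\hat p<0$, we use $\hat p\ge-1/2$ together with
$|\langle f,Qf\rangle|\le\langle|f|,Q|f|\rangle\le\langle f,w^{-1}f\rangle+\|\Pi\|_1\|f\|^2$. In both cases Eq.~\eqref{eq:Pi} gives
\begin{equation}\label{eq:IR}
H(k)\ge c\,\epsilon_k .
\end{equation}
This bound uses nothing about the shape of the cross section, and it holds equally in the adsorbed phase.

Transverse decay follows by the weight method of Combes and Thomas~\cite{CT}. For a symmetric kernel $H$ and a weight $\Omega>0$,
\begin{equation}\label{eq:IMS}
\langle\Omega f,H\Omega f\rangle=\langle\Omega^2f,Hf\rangle-\frac12\sum_{y,y'}H(y,y')[\Omega(y)-\Omega(y')]^2f(y)f(y').
\end{equation}
Suppose that $H\ge c\epsilon$, with $0<\epsilon\le2$, and that $\sum_{y'}|H(y,y')||y-y'|^{2+\eta}\le C$. Take $f=H^{-1}\delta_x$ and $\Omega(y)=(1+\sqrt\epsilon\,|y-x|/M)^{2+\eta}$, truncated at a large value that is then sent to infinity. For $M\ge2$,
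\[
[\Omega(y)-\Omega(y')]^2\le C\epsilon M^{-2}|y-y'|^{2+\eta}\,\Omega(y)\Omega(y').
\]
If $M$ is a large constant, the last term of Eq.~\eqref{eq:IMS} can be absorbed on the left. Hence
\begin{equation}\label{eq:CT}
\sum_y(1+\sqrt\epsilon\,|y-x|)^{4+2\eta}H^{-1}(x,y)^2\le\frac C\epsilon H^{-1}(x,x),\qquad
\sum_y|H^{-1}(x,y)|\le\frac C\epsilon H^{-1}(x,x)^{1/2}.
\end{equation}
The second inequality follows from the first by Cauchy--Schwarz.

We apply this to $H(k)$. Since $\hat\Gamma=\hat pQ+\hat p^2Q\hat GQ$, we obtain, for $0\le a\le2+\eta$,
\begin{equation}\label{eq:Gammahat}
\|\hat\Gamma_a(k)\|_2\le C|\hat p|\,\epsilon_k^{-a/2}\Big[1+\sup_x\hat G(k;x,x)/\epsilon_k\Big]^{1/2}\le C|\hat p|\,\epsilon_k^{-1-a/2}.
\end{equation}
Fourier inversion and Parseval's identity now give the first two bounds of Eq.~\eqref{eq:boot}.

For the third, write $H(k'\pm k)=H(k')+U_1\pm U_2$. The kernels $U_1$ and $U_2$ are obtained by summing $P+\Pi$ over $s$ against $\cos(k'\cdot s)\,\tau_k$ and $\sin(k'\cdot s)\sin(k\cdot s)$, respectively. By Eq.~\eqref{eq:Pi}, $\|U_1\|\le C\epsilon_k$ and $\|U_2\|\le C\sqrt{\epsilon_k\epsilon_{k'}}$. The inverses $\hat G_\pm=\hat G(k'\pm k)$ and $\hat G_0=\hat G(k')$ satisfy
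\[
\hat G_++\hat G_--2\hat G_0=-\hat G_0U_1(\hat G_++\hat G_-)+2\hat G_0U_2\hat G_+U_2\hat G_- .
\]
Averaging over $k'$ and using Eq.~\eqref{eq:IR} yields $\|\tau_kG\|_\infty\le C\epsilon_k\int_{k'}\epsilon_{k'}^{-2}\le C(1+I)\epsilon_k$. We also have $\|G\|_\infty\le C(1+I)$ and $\|\tau_kP\|_1=\epsilon_k$, so Eq.~\eqref{eq:cos} transfers the bound from $G$ to $\Gamma$. This closes the argument. Equations~\eqref{eq:boot} and \eqref{eq:Pi}--\eqref{eq:Gammahat} hold throughout the stated range.

\section{Free space, walls and edge}\label{sec:walls}

We next determine how $\Pi$ responds to a change of the site weights. For $w'\le w$, the product of the weights along a chain decreases at most by the fraction $\sum_i[1-w'(\omega_i)/w(\omega_i)]$. We therefore need ladders with one marked monomer. A mark inside a line replaces $\Gamma$ by at most $C\Gamma^2$, and $g\|\Gamma^2\|_\infty\le g\|\Gamma\|_2^2\le C\lambda$. Marks at contact points give a factor of at most $2n$. By Eq.~\eqref{eq:delete}, for $z,z'\ge1/2$,
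\begin{equation}\label{eq:Lip}
\|\Pi_z-\Pi_{z'}\|_1\le C\lambda|z-z'| .
\end{equation}

In free space we include a force, as in standard treatments of the correlation length~\cite{MS,SladeNC}. Let $\chi_b(z,\kappa)=\sum_XG(0,X){\rm e}^{\kappa x_1}$. By submultiplicativity this is finite for $0\le\kappa<\kappa_b(z)$ and diverges as $\kappa\uparrow\kappa_b(z)$. Let $\kappa<\min(1,\kappa_b)$, and suppose that $A={\rm e}^{\kappa|x_1-x_1'|}\Gamma$ satisfies $\|A\|_2^2\le2C_1I$. Place the exponential on the rungs, and use Eq.~\eqref{eq:boot} on a deleted side. This gives
\[
\big\|\bar\Pi\big[{\rm e}^{\kappa|x_1-x_1'|}\,(1+|x-x'|^2+\tau_k/\epsilon_k)\big]\big\|_1\le C\sqrt\lambda .
\]
The full Fourier transform of ${\rm e}^{\kappa x_1}G$ is $1/H^\kappa(k,q)$, with $H^\kappa(0,0)=1/\chi_b(z,\kappa)>0$. Consequently
\begin{align}
{\rm Re}\,H^\kappa(k,q)&\ge\tfrac12(\cosh\kappa+1)-\tfrac12\hat p\,(\cosh\kappa\cos q_1+\cos q_2)-C\sqrt\lambda\,(\epsilon_k+q^2)\nonumber\\
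&\ge c(\epsilon_k+q^2).\label{eq:IRb}
\end{align}
Parseval's identity returns $\|A\|_2^2\le C_1I$ for a suitable $C_1\ge C_0$. By continuity in $\kappa$, the supposition is therefore true. It follows that
\[
\frac1{\chi_b(z,\kappa)}=\frac1{\chi_b(z,0)}-\frac{\cosh\kappa-1}2+O(\sqrt\lambda\,\kappa^2),\qquad
\frac1{\chi_b(z,0)}=\frac1z-1-\sum_X\Pi(0,X).
\]
Comparison with the ideal chain gives $z_b\ge1$, and the second equation gives $z_b\le1+C\lambda$. With Eq.~\eqref{eq:Lip} it also gives $1/\chi_b(z,0)\asymp z_b-z$. The first equation then shows that, as $z\uparrow z_b$,
\begin{equation}\label{eq:kappab}
\kappa_b(z)\asymp\sqrt{z_b-z}.
\end{equation}

To treat the walls, let $\rho(x)\ge1$ be the distance from $x\in W$ to the nearest excluded site. In free space Eq.~\eqref{eq:IRb} implies $\hat G(k;x,x)\le C\ln(4/\epsilon_k)$. The first inequality in Eq.~\eqref{eq:Gammahat} then gives
\[
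\|\Gamma_{2+\eta}\Gamma\|_\infty\le C\int_k\hat p^2\,\epsilon_k^{-2-\eta/2}\ln(4/\epsilon_k)\le CI .
\]
The largest transverse distance of a monomer from $X_1$ is at most the total length of the rungs, plus the distance of one monomer from the start of its line. To insert the power $2+\eta$ of this distance into the ladder, it is thus enough to replace one line by $\Gamma_{2+\eta}+\Gamma_{2+\eta}\Gamma$, up to a power of $n$. The result is still $O(\lambda)$. A chain that starts at $x$ and leaves $W$ must travel the distance $\rho(x)$. Hence, for $z<z_b$,
\begin{equation}\label{eq:wall}
\sum_{y\in W}\big|\hat\Pi_{\rm free}(0;x,y)-\hat\Pi_{v=1}(0;x,y)\big|\le C\lambda\,\rho(x)^{-2-\eta}.
\end{equation}

For the edge, let $b(x)$ be the row sum of $\bar\Pi[n_e]$, where $n_e$ counts the interior monomers on the edge. We claim that
\begin{equation}\label{eq:edge}
\sum_{x\in W}r^\eta\,b(x)\le C\lambda .
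\end{equation}
By translation invariance along the edge, the left side is a sum over ladders with a marked monomer at $O$ and with all contact points free. The factor $r^\eta$ is absorbed by using $A=\Gamma_\eta$ on all lines. If the mark lies inside a line, the ladder has the form $(AMA)(O,O)\le\|A\|_2^2\|M\|_1$, where $M$ is the ladder with that line deleted. If the mark is a contact point, we delete an adjacent rung at the cost $\|A\|_\infty$. In both cases Eq.~\eqref{eq:delete}, with an end of the deleted line fixed, proves the claim. Lowering $v$ to $v'\ge1$ changes $\hat\Pi(0)$ by a symmetric kernel with absolute row sums at most $(v-v')b(x)$.

We can now identify the transition point. Write $K(z,v)=H(0)$ in the wedge, and let $E$ be the projector on the site $o$:
\[
K(z,v)=z^{-1}-z^{-1}(1-1/v)E-Q-\hat\Pi(0).
\]
Clearly $z_c(1)\ge z_b\ge1$. On the other hand $z_c(20)<1$. Otherwise the block of $K(z,20)$ on the sites $(1,0)$ and $(2,0)$ would be positive as $z\uparrow1$, whereas its determinant tends to $1/20-1/16+O(\lambda)<0$. Define
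\[
v_c=\max\{v:\ z_c(v)\ge z_b\}<20,\qquad K_*=\lim_{z\uparrow z_b}K(z,v_c)\ge0 .
\]
The limit exists by Eq.~\eqref{eq:Lip}. Removing the attractive well leaves the operator
\[
K_0=K_*+a_*E,\qquad a_*=(1-1/v_c)/z_b<1 .
\]

In free space the symbol of the corresponding operator vanishes at $q=0$. By square symmetry and Eq.~\eqref{eq:Pi}, it equals $\sigma[1-\hat Q(q)]+O(\lambda|q|^{2+\eta})$, with $\sigma=1+O(\lambda)$. Let $L=1-Q$ act on functions that vanish outside $W$. We have shown that
\begin{equation}\label{eq:K0}
K_0=\sigma L+B,\qquad B=B_1+B_2,\qquad \sum_y|B(x,y)||x-y|^{2+\eta}\le C\lambda .
\end{equation}
Here $B_1$ is the restriction to $W$ of a convolution with symbol $O(\lambda|q|^{2+\eta})$. The kernel $B_2$ is symmetric, and its absolute row sums are at most $V(x)=C\lambda\rho^{-2-\eta}+Cb(x)$.

\section{Zero-energy state in the sector}\label{sec:zero}

Let $\mathcal E(f)=\langle f,Lf\rangle$. For finitely supported $f$ on $W$,
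\begin{equation}\label{eq:Hardy}
\sum_x\frac{f^2}{r^2}\le\sum_x\frac{f^2}{\rho^2}\le C\mathcal E(f),\qquad f(x)^2\le C\ln(2+r)\,\mathcal E(f).
\end{equation}
The last bound holds because $f$ vanishes at the origin and the resistance of the square lattice grows logarithmically. The middle one follows from Ancona's inequality~\cite{Ancona}: in a simply connected proper plane domain, $\int f^2/{\rm dist}^2\le16\int|\nabla f|^2$ for functions that vanish on the boundary. We apply it to the bilinear interpolation of $f$, which vanishes on the connected unbounded network of bonds between excluded sites.

Equations~\eqref{eq:edge} and \eqref{eq:Hardy} give $\sum Vf^2\le C\lambda\mathcal E(f)$. Hence $|\langle f,Bf\rangle|\le C\lambda\mathcal E(f)$, and $K_0\asymp L$ as quadratic forms. In the completion of the finitely supported functions under $\mathcal E$ there is therefore a unique solution of
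\[
K_0u=\delta_o ,
\]
and $u(o)\asymp1$. For the ideal chain in the continuum, this solution is proportional to $r^{-m}\cos m\phi$. We show that $B$ does not change the power when $m\le1$, and that $u$ is normalizable when $m>1$. We work scale by scale, in the spirit of the theory of corner singularities~\cite{Kondratiev}.

Choose smooth radial cutoffs $\zeta_l$, $l\ge0$, supported in $2^{l-1}\le r\le2^{l+1}$, with $|\nabla^n\zeta_l|\le C2^{-nl}$ for $n\le4$ and $\sum_l\zeta_l=1$ for $r\ge1$. Put
\[
a_l(f)=\mathcal E(\zeta_lf)^{1/2},\qquad a_l=a_l(u),\qquad n_l=2^{-l}\|\zeta_lu\|,\qquad m'=\min(m,1+\eta/3).
\]
By Eq.~\eqref{eq:Hardy}, $a_l(f)\le C\mathcal E(f)^{1/2}$ and $n_l\le Ca_l$.

We first compare the lattice operators with the Laplacian. Let $\psi$ be a smooth function in the continuum sector that vanishes on the walls, has the support of $\zeta_i$, and obeys $|\nabla^n\psi|\le2^{-ni}$ for $n\le4$. Restrict it to $W$. Then
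\begin{equation}\label{eq:local}
|\langle L\psi+\tfrac14\nabla^2\psi,f\rangle|\le C2^{-i/2}\mathcal E(f)^{1/2},\qquad
|\langle\psi,Bf\rangle|\le C\lambda2^{-\eta i/2}\mathcal E(f)^{1/2}.
\end{equation}
Indeed, $L\psi+\frac14\nabla^2\psi$ is $O(2^{-4i})$ at sites with $\rho>3$, by Taylor expansion. It is $O(2^{-i})$ at the $O(2^i)$ other sites involved. Equation~\eqref{eq:Hardy} then gives the first bound.

The same count shows that $\||q|\hat\psi\|\le C$ and $\||q|^2\hat\psi\|\le C2^{-i/2}$. Interpolation gives $\||q|^{1+\eta}\hat\psi\|\le C2^{-\eta i/2}$, which handles $B_1$. Finally, $|\psi|\le C2^{-i}\rho$, and at most $Cn2^i$ sites of the annulus have $\rho\le n$. Together with Eq.~\eqref{eq:edge} this gives $\sum V\psi^2\le C\lambda2^{-\eta i}$, which handles $B_2$.

For separated scales, $|i-l|\ge4$, the moment bound in Eq.~\eqref{eq:K0} gives instead
\begin{equation}\label{eq:far}
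|\langle\psi,B\zeta_lf\rangle|\le C\lambda\,2^{-(2+\eta)\max(i,l)}2^{i+l}a_l(f)\le C\lambda\,2^{-\eta l/3}2^{-(1+2\eta/3)|i-l|}a_l(f).
\end{equation}

Now let $S$ be a smooth source with compact support in the open sector, and solve $-\frac14\nabla^2\varphi=S$ with $\varphi=0$ on the walls. Separation of variables gives $|\nabla^n\varphi|\le C_Sr^{-n}\min(r,1/r)^m$. Define $\varphi_j(x)=\varphi(x/2^j)$ and $S_j(x)=4^{-j}S(x/2^j)$. Each piece $\zeta_i\varphi_j$ is a function of the type $\psi$, multiplied by at most $C_S2^{-m|i-j|}$. Summing Eqs.~\eqref{eq:local} and \eqref{eq:far} over $i$ and $l$, we find
\begin{equation}\label{eq:test}
|\langle L\varphi_j-S_j,f\rangle|\le C_S\mathcal R_j(f),\quad |\langle\varphi_j,Bf\rangle|\le C_S\lambda\mathcal R_j(f),\quad
\mathcal R_j(f)\equiv\sum_l2^{-\eta l/3}2^{-m'|l-j|}a_l(f).
\end{equation}
The factor $2^{-\eta l/3}$ expresses the irrelevance of the perturbation. Since $\langle\varphi_j,K_0u\rangle=\varphi_j(o)$,
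\begin{equation}\label{eq:avg}
|\langle S_j,u\rangle|\le C_S\,[2^{-m'j}+\mathcal R_j(u)] .
\end{equation}

Two more inequalities convert these averages into energies. Cover the support of $\zeta_j$ by squares whose side is a small fixed multiple of $2^j$. Use Eq.~\eqref{eq:Hardy} on the squares within one side length of a wall. On the others use the Poincar\'e inequality, taking the mean value with a smooth bump $S$. Thus, for each $\varepsilon>0$, there is a finite set of sources such that, for large $j$,
\begin{equation}\label{eq:Poin}
n_j\le\varepsilon\sum_{|l-j|\le3}a_l+C_\varepsilon\max_S|\langle S_j,u\rangle| .
\end{equation}
Next, apply Eq.~\eqref{eq:IMS} to $K_0$ and $u$ with $\Omega=\min(r/2^j,2^j/r)^{1+\eta}$. By considering separately radii that do and do not differ by a factor of two, one checks that
\[
[\Omega(x)-\Omega(y)]^2\le C|x-y|^{2+\eta}\,\frac{\Omega(x)\Omega(y)}{|x||y|}.
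\]
Hence $\mathcal E(\Omega u)\le C\Omega(o)^2+C\|\Omega u/r\|^2$, and so
\begin{equation}\label{eq:Cacc}
a_j\le C2^{-(1+\eta)j}+C\sum_l2^{-(1+\eta)|l-j|}n_l .
\end{equation}

Let $\mathcal A=\sup_j2^{m'\min(j,j_1)}a_j$, which is finite for each $j_1$. We combine Eqs.~\eqref{eq:avg}--\eqref{eq:Cacc}, using $m'<1+\eta$. In $\mathcal R_j$ we bound the terms with $l<l_0$ by $a_l\le C$. The result is
\[
\mathcal A\le\big(C\varepsilon+C_\varepsilon2^{-\eta l_0/3}\big)\mathcal A+C_{\varepsilon,l_0}.
\]
Choosing first $\varepsilon$ and then $l_0$ bounds $\mathcal A$ independently of $j_1$. Therefore
\begin{equation}\label{eq:upper}
a_j\le C2^{-m'j}.
\end{equation}

For $m\le1$ we need a matching lower bound. The function $u^0=(\sigma L)^{-1}\delta_o$ is strictly positive on $W$. Consider
\[
U=r^{-m}\cos m\phi-r^{-m-1/2}\beta(\phi),\qquad \beta''+(m+\tfrac12)^2\beta=-1,\quad\beta(\pm\theta_0)=1 .
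\]
The function $\beta$ exists because $\cos[(m+\frac12)\theta_0]=-\sin(\theta_0/2)\ne0$. Since $\nabla^2U=r^{-m-5/2}$, and the discretization error is $O(r^{-m-4})$, $U$ is subharmonic on the lattice for large $r$. Continued along a bond that leaves $W$, it is negative at the excluded site when $r$ is large. Replacing that value by zero preserves subharmonicity. As $U\to0$ at infinity, the maximum principle gives $u^0\ge cU$.

Fix a nonzero source $S\ge0$ supported in $1<r<2$ near the axis. Then $\langle S_j,u^0\rangle\ge c2^{-mj}$ for large $j$. The difference $u^1=u-u^0$ solves $\sigma Lu^1=-Bu$, so $\mathcal E(u^1)^{1/2}\le C\lambda$. Equation~\eqref{eq:upper} also applies to $u^0$, whence $a_l(u^1)\le C\min(\lambda,2^{-ml})$. Pairing the equation for $u^1$ with $\varphi_j$ and using Eq.~\eqref{eq:test} gives
\[
2^{mj}|\langle S_j,u^1\rangle|\le C\lambda+C\sum_l2^{-\eta l/3}\min(\lambda2^{ml},1).
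\]
The right side is independent of $j$ and tends to zero with $\lambda$. For small $\lambda_0$ we conclude that
\begin{equation}\label{eq:lower}
\langle S_j,u\rangle\ge c\,2^{-mj}\qquad(m\le1,\ j\text{ large}).
\end{equation}

These bounds determine the singularity of $h(t)=(K_0+t)^{-1}(o,o)$, which increases to $h(0)=u(o)$ as $t\downarrow0$. Completing the square in the variational formula for $h(t)$ gives
\begin{equation}\label{eq:var}
h(0)-h(t)=\inf_f\big[\langle u-f,K_0(u-f)\rangle+t\|f\|^2\big].
\end{equation}
The trial function $f=\sum_{4^lt\le1}\zeta_lu$ bounds this from above by $C\sum_l\min(1,4^lt)\,a_l^2$. Equation~\eqref{eq:Hardy} bounds it from below by $c\sum_x\min(r^{-2},t)\,u(x)^2$. We insert Eq.~\eqref{eq:upper} in the first sum. In the second we use Eq.~\eqref{eq:lower} with Cauchy--Schwarz if $m\le1$, and the single term $x=o$ if $m>1$. For small $t$ this yields
\begin{equation}\label{eq:Phi}
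h(0)-h(t)\asymp\Phi(t)\equiv\begin{cases}t,&m>1,\\ t\ln(1/t),&m=1,\\ t^m,&m<1.\end{cases}
\end{equation}

\section{Critical behavior}\label{sec:critical}

We now restore the well, following the treatment of binding thresholds in quantum mechanics~\cite{KS}. Let $v=v_c+\delta$ and $z=z_b-t$, with $\delta\ge0$ and $t>0$ small and $z<z_c(v)$. By Eq.~\eqref{eq:Lip},
\begin{equation}\label{eq:Y}
K(z,v_c)=K_0+Y-a_*E,\qquad ct\le Y\le Ct .
\end{equation}
Raising $v_c$ to $v$ increases the coefficient $a_*$ by an amount of order $\delta$. It also changes $\hat\Pi(0)$. By Eqs.~\eqref{eq:edge} and \eqref{eq:Hardy}, that change lies between $\pm C\lambda\delta K_0$ as a quadratic form. Since $a_*<1$ and $\lambda$ is small,
\begin{equation}\label{eq:sandwich}
(1-C\lambda\delta)[K_0+ct-(a_*+C\delta)E]\le K(z,v)\le(1+C\lambda\delta)[K_0+Ct-(a_*+c\delta)E].
\end{equation}

The operator $K_0+t-aE$ is nonnegative exactly when $a\,h(t)\le1$. For $\delta>0$ put $t_c=z_b-z_c(v)>0$, and let $z\uparrow z_c(v)$. The operator $K$ stays positive, which constrains the upper bound in Eq.~\eqref{eq:sandwich}. It cannot stay above a fixed positive constant, since Eq.~\eqref{eq:CT} would then keep $\|G\|_1$ bounded. This constrains the lower bound. After halving the constant in front of $t$ there, the two conditions read
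\[
(a_*+c\delta)\,h(Ct_c)\le1<(a_*+C\delta)\,h(ct_c).
\]
As $\delta\downarrow0$ we have $t_c\to0$, and so $a_*h(0)=1$. In particular $v_c>1$. Equation~\eqref{eq:Phi} then gives
\begin{equation}\label{eq:tc}
\Phi(t_c)\asymp\delta .
\end{equation}

It remains to pass from $z_c(v)$ to the anchored chain. Cutting a chain at its first visit to the edge gives $\|G\|_1\le C\chi_b(z,0)[1+\chi(z,v)]$. Hence $\mu(v)=1/z_c(v)$ for $v>v_c$, while $\mu(v)\le1/z_b$ for $v\le v_c$.

We also need the fact that, under any force $\kappa\ge0$ along $x_1$, anchored chains grow at least as fast as free ones. This is the classical bridge argument~\cite{HWelsh,HW}. A bridge satisfies $x_1(\omega_0)<x_1(\omega_i)\le x_1(\omega_N)$ for $i\ge1$. Unfolding a chain into two bridges, by reflections in $x_1$, is at most ${\rm e}^{C\sqrt N}$-to-one. It creates no contacts and does not decrease the extension along $x_1$. Bridges therefore have the same growth rate as free chains, also under the force. Starting far out on the axis of the wedge, concatenate bridges of a fixed large length $N$. Each time, keep those whose displacement in $x_2$ does not point away from the axis; they carry at least half the weight. The resulting chains stay in $|x_2|\le2N$, and hence in $W$. Letting $N\to\infty$ proves the claim.

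For $\kappa=0$ this shows that $F=0$ when $v\le v_c$. For $v>v_c$ we have $F=\ln[z_b/z_c(v)]\asymp t_c$. Inverting Eq.~\eqref{eq:tc}, we obtain, as $\delta=v-v_c\downarrow0$,
\begin{equation}\label{eq:F}
F\asymp\begin{cases}\delta,&0<\theta_0<\pi/2,\\ \delta/|\ln\delta|,&\theta_0=\pi/2,\\ \delta^{2\theta_0/\pi},&\pi/2<\theta_0\le\pi.\end{cases}
\end{equation}
The transition is thus of first order in a convex wedge, and continuous otherwise.

For any $z'<z_c(v)$, the force $\kappa_b(z')$ gives free chains the growth rate $1/z'>\mu(v)$. The bridge argument then shows that $1/\xi\le\kappa_b(z')$. Conversely, cutting a chain at its last visit to the edge gives
\[
\sum_Nz^{N+1}Z_N\langle{\rm e}^{\kappa r_N}\rangle\le C\chi(z,v)\,\chi_b(z,\sqrt2\,\kappa),
\]
so that $1/\xi\ge\kappa_b(z_c(v))/\sqrt2$. By Eq.~\eqref{eq:kappab}, $\xi\asymp F^{-1/2}$. Since $\delta$ is proportional to $T_a-T$ near the transition,
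\begin{equation}\label{eq:xi}
\xi\asymp\begin{cases}(T_a-T)^{-1/2},&0<\theta_0<\pi/2,\\ |\ln(T_a-T)|^{1/2}\,(T_a-T)^{-1/2},&\theta_0=\pi/2,\\ (T_a-T)^{-\theta_0/\pi},&\pi/2<\theta_0\le\pi,\end{cases}
\end{equation}
where the constants now also involve the contact energy. The case $g=0$ is the law of Ref.~\cite{HKK}.

\section{Partition function at the transition point}\label{sec:gamma}

A power law $Z_N\sim z_b^{-N}N^{\gamma-1}$ at $v=v_c$ corresponds to $\chi\asymp t^{-\gamma}$, with $t=z_b-z$. We use the latter relation to define $\gamma$. Let $u_t=(K_0+Y)^{-1}\delta_o$, with $Y$ as in Eq.~\eqref{eq:Y}. Then $h(Ct)\le u_t(o)\le h(ct)$. Using $a_*h(0)=1$, we get
\begin{equation}\label{eq:return}
K^{-1}\delta_o=\frac{u_t}{a_*[h(0)-u_t(o)]},\qquad K^{-1}(o,o)\asymp\frac1{\Phi(t)} .
\end{equation}
The entries of $K^{-1}=\hat G(0)$ are sums of chain weights, so $u_t\ge0$. Since $K\ge K_*+ct\ge ct$, Eq.~\eqref{eq:CT} gives
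\[
\chi(z,v_c)=\sum_yK^{-1}(o,y)\le Ct^{-1}\Phi(t)^{-1/2}.
\]

For $m<1$ this bound is sharp. As in Eq.~\eqref{eq:var},
\[
h(0)-u_t(o)=\langle u-u_t,K_0(u-u_t)\rangle+\langle u_t,Yu_t\rangle,
\]
so that $\mathcal E(u-u_t)\le Ct^m$. By Eq.~\eqref{eq:Hardy}, $|\langle S_j,u-u_t\rangle|\le Ct^{m/2}$. Take $2^j$ comparable to a sufficiently small constant times $t^{-1/2}$. Equation~\eqref{eq:lower} then gives $\langle S_j,u_t\rangle\ge c2^{-mj}$, and hence $\sum_xu_t(x)\ge ct^{-1+m/2}$. Together with Eq.~\eqref{eq:return}, this proves
\begin{equation}\label{eq:chi}
\chi(z,v_c)\asymp t^{-1-m/2}\quad(m<1),\qquad\qquad \chi(z,v_c)\le Ct^{-3/2}\quad(m>1).
\end{equation}

From an assumed scaling form, Ref.~\cite{HKK} obtained $\gamma=1+m/2$ for $m<2$ and $\gamma=m$ for $m>2$. Equation~\eqref{eq:chi} confirms the first value for reflex wedges, with or without self-avoidance. It rules out the proposed values in every convex wedge, even for ideal chains, since they exceed $3/2$. The reason is that for $m>1$ the zero-energy state is normalizable. By Eq.~\eqref{eq:return}, the generating function of chains that end on the edge then diverges only as $1/t$. This is consistent with the lattice data of Ref.~\cite{HKK} for $m=2$, which did not show the predicted growth with $N$.

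Finally, Eqs.~\eqref{eq:F}, \eqref{eq:xi} and \eqref{eq:chi} also hold for nearest-neighbor chains on $\mathbb Z^d$ with $d\ge7$ and $g$ small. The constants may now depend on $d$. In this model
\[
\hat P(k)=\frac2dQ+\frac Dd(1-\epsilon_k),\qquad \epsilon_k=1-\frac1D\sum_i\cos k_i ,
\]
and the proof needs only four changes. First, the factors $|\hat p|$ in $I$ and in the bounds on $\hat\Gamma$ are replaced by $1$. Second, Eqs.~\eqref{eq:IR} and \eqref{eq:IRb} follow directly, since the transverse and longitudinal terms of $\hat P$ add. Third, the transverse terms carry the factor $2/d$, so that $\sigma=2/d+O(\lambda)$. Fourth, $z_c(20)<1$ follows from the single entry $K(o,o)=1/(20z)-D/d+O(\lambda)$, which would become negative as $z\uparrow1$.

\section{Discussion}

We have shown that the angle-dependent unbinding of a polymer from an edge survives excluded volume, whenever Eq.~\eqref{eq:hyp} holds. Self-avoidance renormalizes the critical fugacity, the diffusion constant and the depth of the well. What is left of it is a potential that is weaker on large scales than the inverse-square barrier set by the walls. The exponents of $F$ and $\xi$, the logarithm at a flat wall, and the change from a first-order to a continuous transition at $\theta_0=\pi/2$ are therefore exactly those of the ideal chain. The bounds determine these singularities up to constant factors, but not their amplitudes.

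Our hypothesis concerns the motion along the edge, because an adsorbed chain is effectively confined to $d-2$ dimensions. For short-range bonds, $d=7$ is the first dimension in which $d-2$ exceeds the upper critical dimension of four. For $3\le d\le6$ the integral $I$ diverges, and the present argument gives no information. In particular, the three-dimensional example relies on its broad distribution of bond lengths. For a short-range chain in $d=3$ we expect, as did Ref.~\cite{HKK}, exponents that differ from the ideal ones. On the other hand, Sec.~\ref{sec:lace} uses only translation invariance along the edge. It may therefore serve as a starting point for self-avoiding versions of the phase diagrams with competing walls and edges of Ref.~\cite{HKK2}.

\end{document}
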